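\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^{n}}
\newcommand{\meta}[2]{\langle #1,#2\rangle}
\newcommand{\Sch}{\mathrm{Sch}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\title{\bf Unfolding Horospherically Convex Hypersurfaces\\ in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi:M^n\to\Hn$ be a complete immersed hypersurface with principal curvatures $\kappa_i>-1$ and injective Gauss map. We prove that the leaves of its normal flow are eventually properly embedded as soon as the \emph{largest} principal curvature stays away from $-1$. Earlier results required this of all principal curvatures, and also required a smooth boundary at infinity. If more than half of the principal curvatures stay away from $-1$, we find the optimal unfolding time. If none does, the conclusion can fail. We also characterize the closed sets at infinity that force the Gauss map to be injective. As a consequence, a complete immersed elliptic Weingarten hypersurface with $\kappa_i>-1$ and one point at infinity is a horosphere. This is false for $\kappa_i\geq-1$.
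\end{abstract}

\section{Introduction}

Espinar, G\'alvez and Mira \cite{EGM}, building on work of Epstein \cite{Ep1}, related the principal curvatures of a hypersurface in hyperbolic space to the Schouten tensor of a conformal metric at infinity. Let $\phi:M^n\to\Hn$ be an immersion with unit normal $\eta$. Throughout, $n\geq 2$, $M$ is connected, and hypersurfaces and metrics are smooth. Signs are chosen so that geodesic spheres with the outward normal have principal curvatures $\kappa_i>1$. Following \cite{EGM,BEQ}, we call $\phi$ \emph{horospherically convex} if all $\kappa_i>-1$, and \emph{uniformly} so if all $\kappa_i\geq\kappa_0$ for a constant $\kappa_0>-1$. (The word ``weakly'' is added in \cite{BQZ,BMQ}.) In this case the leaves
$$
\phi_t=\phi\cosh t+\eta\sinh t,\qquad t\geq 0,
$$
of the normal flow are immersed, and the Gauss map $G=\lim_{t\to\infty}\phi_t:M\to\Sn$ is a local diffeomorphism.

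The central question in the global theory of Bonini, Espinar and Qing \cite{BEQ} is whether the leaves eventually become embedded. They call $\phi$ admissible if it is proper, complete and uniformly horospherically convex with injective Gauss map. They prove \cite[Theorem 1.3]{BEQ} that an admissible hypersurface is eventually embedded if its boundary at infinity $\partial_\infty\phi(M)$ is a disjoint union of smooth closed submanifolds, and they express the hope that this holds for all admissible hypersurfaces. Bonini, Qing and Zhu \cite{BQZ} extended the theorem to $n=2$, keeping both the uniformity and the smooth boundary. It was used in the proof of the Alexander--Currier conjecture by Bonini, Ma and Qing \cite{BMQ}.

Our main theorem assumes nothing about the boundary at infinity, and it asks for uniformity of only one principal curvature.

\begin{theorem}\label{main}
There is a constant $c(n)$ with the following property. Suppose that $\phi:M^n\to\Hn$ is an immersed, complete, horospherically convex hypersurface with injective Gauss map, and let $t_0\geq 0$.
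\begin{itemize}
\item[(a)] If at each point at least one principal curvature is $\geq-\tanh t_0$, then $\phi$ is proper, $\partial_\infty\phi(M)=\partial G(M)$, and $\phi_t$ is a proper embedding for all $t>t_0+c(n)$.
\item[(b)] If at each point more than $n/2$ principal curvatures are $\geq-\tanh t_0$, then $\phi_t$ is a proper embedding for all $t>t_0$.
\end{itemize}
\end{theorem}

In particular every admissible hypersurface unfolds. The hypothesis of (a) holds for some $t_0$ exactly when the mean curvature $H=\sum\kappa_i$ satisfies $\inf H>-n$, whereas horospherical convexity alone gives $H>-n$. The theorem is sharp in four respects.
\begin{itemize}
\item Injectivity of $G$ is necessary for any leaf to be properly embedded (Lemma \ref{regular}).
\item The condition $\inf H>-n$ cannot be dropped, even if $\phi$ is proper, has one point at infinity and has complete horospherical metric (Example \ref{ex-never}).
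\item The time $t_0$ in (b) cannot be lowered, even for admissible hypersurfaces with one point at infinity (Example \ref{ex-time}).
\item Statement (b) is false for $\lfloor n/2\rfloor$ principal curvatures (Example \ref{ex-half}).
\end{itemize}
The last example shows that $c(n)>0$. Our constant comes from a compactness argument, and we do not determine its best value.

For conformal metrics, bounded curvature is replaced by a bound on a single eigenvalue.

\begin{corollary}\label{metric}
Suppose that $e^{2\rho}g_{\Sn}$ is a complete metric on an arbitrary domain $\Omega\subset\Sn$, and that the largest eigenvalue of its Schouten tensor lies in $[-L,L]$, where $L>0$. Then
\begin{equation}\label{phi-t}
\phi_t=\frac{e^{\rho+t}}{2}\Big(1+e^{-2\rho-2t}\big(1+|\nabla\rho|^2\big)\Big)(1,x)+e^{-\rho-t}(0,-x+\nabla\rho)
\end{equation}
is a proper embedding of $\Omega$ with boundary at infinity $\partial\Omega$ for all $t>\frac12\log(2L)+c(n)$. The term $c(n)$ can be omitted if more than $n/2$ eigenvalues lie in $[-L,L]$ at each point.
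\end{corollary}

To apply Theorem \ref{main} one needs to know that $G$ is injective. In \cite[Theorem 1.2]{BEQ} this is obtained when $\phi$ is proper and uniformly horospherically convex, $G$ is regular at infinity, and $\partial_\infty\phi(M)$ has Hausdorff dimension less than $n-2$. The uniform case with one point at infinity is treated in \cite{BQZ}, using \cite{Ep2}. We remove the first three assumptions and replace the last one by the exact topological condition.

\begin{theorem}\label{injective}
For a closed set $\Lambda\subset\Sn$ the following are equivalent.
\begin{itemize}
\item[(i)] Every immersed, complete, horospherically convex hypersurface with $\partial_\infty\phi(M)\subset\Lambda$ has injective Gauss map.
\item[(ii)] $\Sn\setminus\Lambda$ is simply connected, and $B\setminus\Lambda$ is nonempty and connected for every open round ball $B\subset\Sn$.
\end{itemize}
Both hold if $\Lambda$ is a point or has zero $(n-2)$-dimensional Hausdorff measure.
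\end{theorem}

The curvature hypothesis of Theorem \ref{main}(a), unlike uniform convexity, follows at once from any elliptic Weingarten equation (Definition \ref{def-elliptic}). This gives a Bernstein theorem with no auxiliary assumption.

\begin{theorem}\label{bernstein}
Suppose that $\phi:M^n\to\Hn$ is an immersed, complete, horospherically convex elliptic Weingarten hypersurface, for instance one of constant mean curvature. If $\partial_\infty\phi(M)$ is one point, then $\phi$ is a horosphere. If $n\geq3$ and $\partial_\infty\phi(M)$ consists of two points, then $\phi$ is rotationally symmetric about the geodesic joining them.
\end{theorem}

For properly embedded hypersurfaces of constant mean curvature these conclusions are due to do Carmo and Lawson \cite{dCL} and to Levitt and Rosenberg \cite{LR}. For immersions of constant mean curvature, the first was proved in \cite{BEQ} assuming $\sum 2/(1+\kappa_i)\leq n$, and in \cite{BQZ} assuming uniform horospherical convexity. Nelli and Zhu \cite[Theorem 4.4]{NZ} extended the uniform case to Weingarten equations. Theorem \ref{bernstein} reaches the end of the possible range, since it fails for $\kappa_i\geq-1$ (Example \ref{ex-nodoid}).

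The embedding theorem of \cite{BEQ} is proved by slicing each end into compact convex pieces, which uses both the smooth boundary and the convexity of the late leaves. Under our hypotheses no leaf need be convex. We work instead with the hyperbolic manifold swept out by the normal flow. For convex hypersurfaces this is a hyperbolic end, as studied by Kulkarni and Pinkall \cite{KP} and by Smith \cite{Sm}, and we borrow that point of view. Double points at arbitrarily late times produce pairs of distance functions on all of $\Hn$. By repeated rescaling we turn one of them into a Busemann function whose level sets have all principal curvatures equal to $-1$, and this contradicts the hypothesis.

Section \ref{local} collects the local facts. Section \ref{global} contains the proofs of Theorems \ref{main} and \ref{injective} and the examples showing sharpness. Section \ref{elliptic} treats elliptic problems, including Liouville and Delaunay theorems for metrics whose Schouten tensor is only bounded from above.

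\section{Local Theory}\label{local}

In this section we fix notation and describe the local inverses of the normal flow.

\subsection{Horospherical Metrics and Normal Flows}

We regard $\Hn$ as the hyperboloid in Minkowski space $\R^{1,n+1}$, with base point $o=(1,0,\dots,0)$, distance $d$ and open balls $B(z,r)$. The set $\partial_\infty\phi(M)$ consists of the accumulation points of $\phi(M)$ in $\Sn$. It is the same for all leaves.

Let $\phi$ be horospherically convex, with $d\eta(e_i)=\kappa_i\,d\phi(e_i)$ in an orthonormal principal frame. The Gauss map $G$ and the support function $\rho$ are given by
$$
\psi=\phi+\eta=e^{\rho}(1,G).
$$
The horospherical metric $e^{2\rho}G^*g_{\Sn}$ equals $(1+\kappa_i)^2\delta_{ij}$ in this frame. When $G$ is injective, we identify $M$ with $\Omega=G(M)$ and write this metric as $\hat g=e^{2\rho}g_{\Sn}$. Its Schouten tensor is
\begin{equation}\label{schouten}
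\Sch_{\hat g}=-\nabla^2\rho+d\rho\otimes d\rho+\tfrac12\big(1-|\nabla\rho|^2\big)g_{\Sn}.
\end{equation}
For $n=2$ we take \eqref{schouten} as the definition, as in \cite{BQZ}. We use the following local correspondence \cite{EGM} (see also \cite[Section 2]{BQZ}). The eigenvalues of $\Sch_{\hat g}$ relative to $\hat g$ are
\begin{equation}\label{lambda}
\lambda_i=\frac12-\frac1{1+\kappa_i}.
\end{equation}
Conversely, if a conformal metric $\hat g$ on $\Omega$ has $e^{-2t}\lambda_i<\frac12$, then \eqref{phi-t} is the unique horospherically convex immersion with Gauss map the identity and horospherical metric $e^{2t}\hat g$. These immersions form a normal flow, and the correspondence commutes with isometries of $\Hn$. By \eqref{lambda}, the induced metric of $\phi_t$ has eigenvalues $(\frac12-e^{-2t}\lambda_i)^2$ relative to $e^{2t}\hat g$. Hence
\begin{equation}\label{complete}
\text{$\phi_t$ is complete if $\hat g$ is complete and $\sup e^{-2t}\lambda_i<\tfrac12$.}
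\end{equation}

Along the normal flow of $\phi$, the induced metric is $I_t=(\cosh t+\kappa_i\sinh t)^2\delta_{ij}$ and the principal curvatures are $\kappa_i^t=(\kappa_i+\tanh t)/(1+\kappa_i\tanh t)$. The last expression is increasing in $\kappa_i$. So for $t>0$,
\begin{equation}\label{riccati}
-1<\kappa_i^t<\coth t,\qquad\text{and}\qquad \kappa_i^t\geq\tanh(t-t_0)\ \text{ if }\ \kappa_i\geq-\tanh t_0.
\end{equation}

\subsection{Sheets of the Normal Flow}

From now on $\phi$ is complete and horospherically convex. Put
$$
X=M\times[0,\infty),\qquad \Phi(p,t)=\phi_t(p),\qquad \pi(p,t)=p,\qquad\tau(p,t)=t.
$$
The map $\Phi$ is a local isometry for the metric $dt^2+I_t$ on $X$. Since $I_t\geq e^{-2t}I_0$, closed bounded subsets of $X$ are compact. The height $\tau$ has unit gradient, and its gradient lines are geodesics. Its Hessian has the eigenvalue $0$ along $\nabla\tau$ and the eigenvalues $\kappa_i^t$ on the orthogonal complement.

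\begin{definition}
A \emph{sheet} over a connected open set $V\subset\Hn$ is a continuous map $\sigma:V\to M\times(0,\infty)$ with $\Phi\circ\sigma=\mathrm{id}$. Its height function is $f_\sigma=\tau\circ\sigma$.
\end{definition}

For a $C^1$ function $f$ with $|\nabla f|=1$, let $G_f(z)\in\Sn$ be the endpoint of the ray from $z$ in the direction $\nabla f(z)$. Thus $G_{f_\sigma}=G\circ\pi\circ\sigma$.

Since $\Phi$ is locally injective, two lifts of a path that agree at one point agree everywhere. So distinct sheets over $V$ have disjoint images. Also, if $(p,t)\in\sigma(V)$, then $(p,s)$ remains in $\sigma(V)$ as $s$ moves away from $t$, for as long as $\phi_s(p)$ remains in $V$.

\begin{lemma}\label{sheets}
\begin{itemize}
\item[(a)] Every $a\in X$ with $\tau(a)>0$ lies on a sheet $\sigma_a$ over $B(\Phi(a),\tau(a))$, and $f_{\sigma_a}\geq\tau(a)-d(\cdot,\Phi(a))$.
\item[(b)] If $V$ is open, convex and disjoint from $\phi(M)$, then every $a\in\Phi^{-1}(V)$ lies on a sheet over $V$.
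\item[(c)] If $G$ is injective and $\sigma\neq\sigma'$ are sheets over a convex set $V$, then $G_{f_\sigma}(V)$ and $G_{f_{\sigma'}}(V)$ are disjoint.
\end{itemize}
\end{lemma}

\begin{proof}
A geodesic of $X$ issuing from $a$ can be continued until it meets $M\times\{0\}$. This cannot happen before time $\tau(a)$, nor while its image avoids $\phi(M)$. So in (a) and (b) the map $\exp_a\circ(d\Phi_a)^{-1}\circ\exp_{\Phi(a)}^{-1}$ is the required sheet. The inequality holds because $|\nabla\tau|=1$.

For (c), suppose that $G_{f_\sigma}(z)=G_{f_{\sigma'}}(z')$. Then $\sigma(z)=(p,t)$ and $\sigma'(z')=(p,t')$ with the same $p$. The segment from $z=\phi_t(p)$ to $z'=\phi_{t'}(p)$ lies in $V$, so $(p,t')\in\sigma(V)$. Hence $\sigma=\sigma'$.
\end{proof}

\begin{lemma}\label{fill}
If $W$ is a neighborhood of $p\in M$ and $t_1\geq0$, then $\Phi(W\times(t_1,\infty))$ contains all points of $\Hn$ that are close enough to $G(p)$ in $\Hn\cup\Sn$.
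\end{lemma}

\begin{proof}
In the projective model, $\phi_t(q)$ is the class of $\psi(q)+r(\phi-\eta)(q)$ with $r=e^{-2t}$. This vector is smooth in $(q,r)$ across $r=0$, and its Minkowski square is $-4r$. At $r=0$ its class is $G(q)$. So its class is a local diffeomorphism at $(p,0)$, and it lies in $\Hn$ exactly when $r>0$.
\end{proof}

\section{Global Theory}\label{global}

We first relate the Gauss map to the boundary at infinity and reduce Theorem \ref{main} to the injectivity of $\Phi$ at large heights. We then prove that injectivity.

\subsection{The Boundary at Infinity}

\begin{lemma}\label{covering}
Every point of $\Sn\setminus\partial_\infty\phi(M)$ has a neighborhood $D$ such that $G^{-1}(D)$ is a possibly empty disjoint union of open sets, each mapped diffeomorphically onto $D$. In particular $\partial G(M)\subset\partial_\infty\phi(M)$.
\end{lemma}

\begin{proof}
Choose an open half-space $U$ disjoint from $\phi(M)$ whose open ideal ball $D$ contains the point. For a sheet $\sigma$ over $U$, consider the open set $M_\sigma=G^{-1}(D)\cap\pi(\sigma(U))$. A ray that starts in $U$ and ends in $D$ stays in $U$. So a point $p\in G^{-1}(D)$ lies in $M_\sigma$ if and only if $(p,t)\in\sigma(U)$ for all large $t$. By Lemma \ref{sheets}(b), the sets $M_\sigma$ partition $G^{-1}(D)$.

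Suppose that $p\neq q$ in $M_\sigma$ have the same Gauss image. Choose $t_1$ and a neighborhood $W$ of $p$ with $q\notin W$ and $W\times(t_1,\infty)\subset\sigma(U)$. By Lemma \ref{fill}, $\phi_t(q)$ has two preimages in $\sigma(U)$ for large $t$, which is absurd. So $G$ is injective on $M_\sigma$.

Given $x\in D$, take upper half-space coordinates $z=(y,h)\in\R^n\times(0,\infty)$ in which $x=\infty$ and $U=\{|z|>1\}$. For $j\geq3$ let $z_j=(0,j)$ and $p_j=\pi(\sigma(z_j))$. The segment from $z_j$ to $\phi(p_j)$ leaves $U$ through the unit hemisphere. Up to that moment it lies in the convex set $\{|y|\leq1\}$, so it passes through a point $w_j$ of the compact set $\{|z|=2,\ |y|\leq1\}\subset U$. We have $\pi(\sigma(w_j))=p_j$, so $\nabla f_\sigma(w_j)$ points towards $z_j$. Any limit point $w$ of the $w_j$ therefore satisfies $G_{f_\sigma}(w)=x$. Hence $G(M_\sigma)=D$.
\end{proof}

\begin{lemma}\label{regular}
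Suppose that $\Phi$ is injective on $M\times(T,\infty)$, where $T\geq0$. Then $G$ is injective, all leaves are proper, those with $t>T$ are embedded, $\rho$ is bounded from below, and $\partial_\infty\phi(M)=\partial G(M)$.

Conversely, if $\phi_T$ is a proper embedding, then $\Phi$ is injective on $M\times[T,\infty)$.
\end{lemma}

\begin{proof}
Injectivity of $G$ follows from Lemma \ref{fill}.

Suppose that $\phi(p_j)$ is bounded, and put $a_j=(p_j,T+2)$. After passing to a subsequence, all $\Phi(a_j)$ lie within distance $1$ of a point $z$. The preimages $\sigma_{a_j}(z)$ of $z$ have height greater than $T$, so they coincide. Thus the $a_j$ are bounded in $X$ and subconverge. So $\phi$ is proper. Since $d(\phi,\phi_t)=t$, every leaf is proper, and the injective leaves are embedded.

As $t\to\infty$ we have $t-d(o,\phi_t(p))\to-\rho(p)$. If $-\rho(p)>T$, then for large $t$ Lemma \ref{sheets}(a) gives a preimage of $o$ of height at least $t-d(o,\phi_t(p))>T$. There is at most one preimage $a$ of $o$ with $\tau(a)>T$, and so $-\rho(p)\leq\tau(a)$. Hence $\rho$ is bounded from below.

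Write $\phi=\phi^0\cdot(1,k)$, where $k$ is the position in the projective model. Then
$$
1=-\meta{\phi}{\psi}=\phi^0e^{\rho}(1-k\cdot G).
$$
If $\phi(p_j)\to x\in\Sn$, then $\phi^0(p_j)\to\infty$, and this identity gives $G(p_j)\to x$. The sequence $p_j$ diverges and $G$ is a homeomorphism onto its image, so $x\in\partial G(M)$. The reverse inclusion is in Lemma \ref{covering}.

For the converse, $\phi_T(M)$ divides $\Hn$ into two components. Let $K$ be the closure of the one out of which the normal points. Glue $K$ to $M\times[T,\infty)$ along $\phi_T$. The inclusion and $\Phi$ define a local isometry from the resulting connected manifold to $\Hn$. This manifold is complete. Indeed, a path of finite length either ends up in the complete piece $M\times[T,\infty)$ or returns forever to a compact part of $K$, so it does not diverge. The local isometry is therefore a covering, hence bijective.
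\end{proof}

\subsection{Embeddedness}

For $R\geq1$, an \emph{$R$-pair} is a pair of functions $(f_\sigma+c,f_{\sigma'}+c')$ on $B(o,R)$ of the following kind. The numbers $c,c'$ are constants, $\sigma\neq\sigma'$ are sheets over $B(o,R)$ of a hypersurface satisfying the hypotheses of Theorem \ref{main}(a) for some $t_0$, and $f_\sigma,f_{\sigma'}\geq t_0+R$. By \eqref{riccati}, each member $f$ of an $R$-pair satisfies
\begin{equation}\label{pair}
|\nabla f|=1,\qquad\|\nabla^2f\|\leq\coth1,\qquad\lambda_{\max}(\nabla^2f)\geq\tanh1>\tfrac12 .
\end{equation}

\begin{proposition}\label{nopair}
There is $R=R(n)$ for which no $R$-pair exists.
\end{proposition}

\begin{proof}
Suppose otherwise. Let $\mathcal P$ be the set of pairs of functions on $\Hn$ that are $C^1_{\rm loc}$ limits of $R_j$-pairs with $R_j\to\infty$. By \eqref{pair} and the Arzel\`a--Ascoli theorem, $\mathcal P$ is nonempty. Let $\mathcal L$ be the set of members of pairs in $\mathcal P$. It is invariant under adding constants and under composing with isometries. By \eqref{pair} and a diagonal argument, a sequence in $\mathcal L$ that is bounded at one point subconverges in $C^1_{\rm loc}$ to an element of $\mathcal L$.

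We use upper half-space coordinates $(y,h)$. We will show that $\log h\in\mathcal L$, and then that this is impossible.

\medskip\noindent\emph{Step 1: supporting functions.}
Let $f\in\mathcal L$, $z\in\Hn$ and $\nu=\nabla f(z)$. Along the geodesic $\gamma(s)=z\cosh s+\nu\sinh s$ we have $f(\gamma(s))=f(z)+s$ for all $s\in\R$, because this property of height functions passes to the limit. Since $f$ is $1$-Lipschitz,
$$
f(z)+s-d(\cdot,\gamma(s))\leq f\leq f(z)-s+d(\cdot,\gamma(-s)).
$$
Letting $s\to\infty$ gives
\begin{equation}\label{support}
f(z)-\log\big(-\meta{\cdot}{z+\nu}\big)\ \leq\ f\ \leq\ f(z)+\log\big(-\meta{\cdot}{z-\nu}\big),
\end{equation}
with equality along $\gamma$. We call the left side the lower support at $z$. It is a Busemann function centered at $G_f(z)$, and it depends continuously on $z$. Up to an additive constant it is $\log h$ if $G_f(z)=\infty$, and it is
$$
\beta_x(y,h)=\log\frac{h}{h^2+|y-x|^2}
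$$
if $G_f(z)=x\in\R^n$. Note that $\beta_x\leq-\log h$, with equality on the vertical line over $x$.

\medskip\noindent\emph{Step 2: contact sets.}
Call $f\in\mathcal L$ \emph{normalized} if $f\leq-\log h$ and the contact set
$$
C(f)=\{x\in\R^n: f\geq\beta_x\}
$$
is nonempty. By \eqref{support}, any element of $\mathcal L$ becomes normalized once we make $\gamma$ a downward vertical line and add a constant.

Let $f$ be normalized. If $f=-\log h$ at a point $(x,h)$, the two gradients agree there, so the lower support at that point is $\beta_x$. It follows that
$$
C(f)\times(0,\infty)=\{e^f\geq1/h\}.
$$
The function $1/h$ is the restriction of a linear function on $\R^{1,n+1}$. By the upper bound in \eqref{support}, $e^f$ is an infimum of such restrictions. So $\{e^f\geq1/h\}$ is cut out by linear inequalities and is geodesically convex. Geodesic segments project to straight segments in $\R^n$. Hence $C(f)$ is convex.

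For $\bar x\in C(f)$ and $r>0$, the rescaling
\begin{equation}\label{rescale}
f\longmapsto f(\bar x+ry,rh)+\log r
\end{equation}
fixes $-\log h$ and takes $\beta_x$ to $\beta_{(x-\bar x)/r}$. It turns $f$ into a normalized function that vanishes at $(0,1)$.

Let $m\in\{0,\dots,n\}$ be the largest dimension of the contact set of a normalized function. Take a function attaining $m$, rescale at a point in the relative interior of its contact set, and let $r\to0$. A subsequential limit is a normalized $f\in\mathcal L$ whose contact set contains an $m$-dimensional linear subspace $P$. By convexity and the maximality of $m$, $C(f)=P$. We fix this $f$.

\medskip\noindent\emph{Step 3: rigidity.}
We claim that
\begin{equation}\label{rigid}
f=\max_{x\in P}\beta_x=\log\frac{h}{h^2+\mathrm{dist}(y,P)^2}.
\end{equation}
Since $f\leq-\log h$, the lower support at any $z$ has the form $\beta_{x(z)}+c(z)$ with $x(z)\in\R^n$ and $c(z)\leq0$. If $c(z)=0$, then $x(z)\in C(f)=P$. If $x(z)\in P$, then $c(z)=f(z)-\beta_{x(z)}(z)\geq0$. Thus
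$$
Z=\{z:c(z)=0\}=\{z:x(z)\in P\}.
$$
This set is closed and nonempty. To prove \eqref{rigid} it is enough to show that it is open.

If it is not, there are points $z_j\notin Z$ with $c(z_j)\to0$. Let $\bar x_j$ be the point of $P$ nearest to $x(z_j)$, and let $r_j=|x(z_j)-\bar x_j|>0$. Rescaling by \eqref{rescale} with these data gives normalized functions $f_j$ with $C(f_j)=P$ and
$$
f_j\geq\beta_{e_j}+c(z_j),
$$
where $e_j$ is a unit vector orthogonal to $P$. A subsequential limit is normalized, and its contact set contains both $P$ and a unit vector orthogonal to $P$. Being convex, this set has dimension at least $m+1$. This contradicts the choice of $m$ and proves \eqref{rigid}.

\medskip\noindent\emph{Step 4: $\log h\in\mathcal L$.}
If $m<n$, take a unit vector $e$ orthogonal to $P$. By \eqref{rigid}, $f(e+ry,rh)-\log r\to\log h$ as $r\to0$. So $\log h\in\mathcal L$.

If $m=n$, then $f=-\log h$ and $G_f(y,h)=y$. Choose $f'$ with $(f,f')\in\mathcal P$, and $R_j$-pairs $(f_j,f_j')$ converging to $(f,f')$. Suppose that $G_{f'}(z)=x\in\R^n$ for some $z$. The maps $y\mapsto G_{f_j}(y,1)$ converge to the identity uniformly on $\{|y-x|\leq1\}$. By degree theory, their images contain $\{|y-x|\leq\frac12\}$ for large $j$. They therefore contain $G_{f_j'}(z)$ for large $j$, contrary to Lemma \ref{sheets}(c). Hence $G_{f'}\equiv\infty$, which means that $f'-\log h$ is constant. Again $\log h\in\mathcal L$.

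\medskip\noindent\emph{Step 5: the contradiction.}
Let $f_j\to\log h$ be members of $R_j$-pairs. For large $j$, the maximum of
$$
f_j-\log h-\tfrac14\cosh d(o,\cdot)
$$
over the closed unit ball about $o$ is attained at an interior point. We have $\nabla^2\log h\leq0$ and $\nabla^2\cosh d=(\cosh d)\,g_{\Hn}$. So at that point $\lambda_{\max}(\nabla^2f_j)\leq\frac14\cosh1<\frac12$, contradicting \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $c(n)=2R$, with $R$ as in Proposition \ref{nopair}. Suppose that two distinct points of $X$ of height greater than $t_0+2R$ have the same image. After an isometry this image is $o$. By Lemma \ref{sheets}(a), the sheets through the two points give an $R$-pair, which is impossible. So $\Phi$ is injective on $M\times(t_0+c(n),\infty)$, and Lemma \ref{regular} applies.
\end{proof}

To reach the optimal time we apply the maximum principle at the last self-contact of the leaves. That contact may occur at infinity.

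\begin{proof}[Proof of Theorem \ref{main}(b)]
Call $(a,a')$ a double pair if $a\neq a'$ and $\Phi(a)=\Phi(a')$. Let $T$ be the supremum of $\min\{\tau(a),\tau(a')\}$ over double pairs, with $T=0$ if there are none. By the proof of (a), $T<\infty$. By Lemma \ref{regular} it suffices to show that $T\leq t_0$. Assume that $T>t_0$.

Every double pair satisfies
\begin{equation}\label{sum}
\tau(a)+\tau(a')\leq2T.
\end{equation}
Indeed, this is clear if the heights are equal. Otherwise let $a=(p,t)$ and $\tau(a')=t+2s$ with $s>0$. The path $r\mapsto\phi_{t+r}(p)$, $0\leq r\leq s$, has the lift $(p,t+r)$ and a second lift through $\sigma_{a'}$. Their endpoints form a double pair with both heights at least $t+s$. So $t+s\leq T$.

Choose double pairs whose smaller height tends to $T$. By \eqref{sum} both heights tend to $T$. Move the common image of each pair to $o$ by an isometry, and let $f_j,f_j'$ be the height functions of the two sheets over $B(o,T/2)$. Then $F_j=f_j+f_j'\leq2T$ by \eqref{sum}, and $\varepsilon_j=2T-F_j(o)\to0$.

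Put $\delta_j=\sqrt{\varepsilon_j}+1/j$, and let $z_j$ maximize $F_j-\delta_j\cosh d(o,\cdot)$ on the closed ball of radius $T/4$. Then $\cosh d(o,z_j)-1\leq\varepsilon_j/\delta_j\to0$. So $z_j\to o$, and the maximum is interior for large $j$. By \eqref{riccati} we may assume that the gradients of $f_j,f_j'$ at $z_j$ converge to unit vectors $\nu,\nu'$, and that their Hessians converge to forms $S,S'$. The conditions for a maximum give
$$
\nu+\nu'=0,\qquad S+S'\leq0.
$$
On the $n$-dimensional space $\nu^\perp$, each of $S$ and $S'$ has more than $n/2$ eigenvalues that are at least $\tanh(T-t_0)>0$, again by \eqref{riccati}. The spans of the corresponding eigenvectors share a nonzero vector. On that vector $S+S'$ is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
Let $t_1>\frac12\log(2L)$. By \eqref{complete}, $\phi_{t_1}$ is complete and horospherically convex. By \eqref{lambda}, each eigenvalue $\lambda_i\geq-L$ corresponds to a positive principal curvature of $\phi_{t_1}$. Apply Theorem \ref{main} to $\phi_{t_1}$ with $t_0=0$, and let $t_1$ decrease to $\frac12\log(2L)$.
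\end{proof}

\subsection{Injectivity of Gauss Maps}

\begin{proof}[Proof of Theorem \ref{injective}]
Assume (ii), and let $\partial_\infty\phi(M)\subset\Lambda$. Put $M'=M\setminus G^{-1}(\Lambda)$. Every point of $M$ has a neighborhood that $G$ maps diffeomorphically onto a round ball, and this neighborhood meets $M'$ in a dense connected set. So $M'$ is dense and connected. By Lemma \ref{covering}, $G:M'\to\Sn\setminus\Lambda$ is a covering, hence a bijection. If two points of $M$ had the same Gauss image, then disjoint neighborhoods of them would have a common image point outside $\Lambda$. So $G$ is injective.

Assume that (ii) fails. We first find a domain $\Omega$ that is not simply connected and whose complement lies in $\Lambda$. There are three cases.
\begin{itemize}
\item If $\Lambda$ contains a ball, let $\Omega$ be the complement of a round $(n-2)$-sphere in that ball.
\item If some $B\setminus\Lambda$ is disconnected, take a round $(n-1)$-sphere $E\subset B$ meeting two of its components, and let $\Omega=\Sn\setminus(E\cap\Lambda)$. There is a loop in $\Omega$ that crosses $E$ exactly twice, through different components of $E\setminus\Lambda$. Each component is a hypersurface closed in $\Omega$, so the mod $2$ intersection number shows that the loop is not contractible.
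\item Otherwise $\Sn\setminus\Lambda$ is connected but not simply connected, and we take it as $\Omega$.
\end{itemize}
By \cite[Chapter VI, Theorem 2]{St} there is a smooth function $\delta$ on $\Omega$, comparable to the distance to $\partial\Omega$, with $|\nabla\delta|+\delta|\nabla^2\delta|$ bounded. The metric $\delta^{-2}g_{\Sn}$ is complete, and it has bounded Schouten tensor by \eqref{schouten}. Corollary \ref{metric} gives a complete horospherically convex hypersurface with boundary at infinity $\partial\Omega\subset\Lambda$. Its composition with the universal covering of $\Omega$ violates (i).

Finally, (ii) is clear for a point. Suppose that $\mathcal H^{n-2}(\Lambda)=0$, and work in a stereographic chart. For a segment or point $\ell$ disjoint from $\Lambda$, consider the points $b$ such that the cone over $\ell$ with vertex $b$ meets $\Lambda$. They lie in a locally Lipschitz image of $\Lambda\times\ell\times[1,\infty)$, so they form a null set. Coning from a generic vertex joins any two points of $B\setminus\Lambda$ and contracts any polygonal loop in the complement of $\Lambda$. This gives (ii).
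\end{proof}

\subsection{Sharpness}

Consider metrics $u^{-2}|dx|^2$ on $\R^n=\Sn\setminus\{\infty\}$, where $u>0$ depends only on $s=x_1$. The eigenvalues of the Schouten tensor are
\begin{equation}\label{onevar}
uu''-\tfrac12u'^2\quad\text{(once)},\qquad-\tfrac12u'^2\quad\text{($n-1$ times)}.
\end{equation}
For instance, if $1\leq u\leq2$, $|u'|\leq1$, $u''\leq1$ and $\inf u''=-\infty$, then Corollary \ref{metric} applies although the curvature is unbounded.

With $v=e^{-t}u$, the leaf $\phi_t$ is the envelope in the upper half-space of the horospheres with Euclidean center $(x,v)$ and radius $v$. That is,
\begin{equation}\label{envelope}
\phi_t(x)=\Big(s-\frac{2vv'}{1+v'^2},\ x_2,\dots,x_n,\ \frac{2v}{1+v'^2}\Big).
\end{equation}

\begin{example}[No leaf is embedded]\label{ex-never}
Let $u=a+b$, where $a=\sin^2(s^2)$ and $b=(1+s^2)^{-1}$. Since $u\leq2$, the metric is complete. We have
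$$
aa''-\tfrac12a'^2=4\sin^3(s^2)\cos(s^2)-8s^2\sin^4(s^2)\leq4,
$$
and the terms of $uu''-\frac12u'^2$ that involve $b$ are bounded. So the Schouten tensor is bounded from above, and for large $t$ the leaves are complete and horospherically convex. By \eqref{envelope} they are proper, with $\infty$ as their only point at infinity.

Suppose that one such leaf $\phi_t$ is embedded. By Lemma \ref{regular}, $\Phi$ is injective at heights $\geq t$. By Lemma \ref{sheets}(a), the leaf then avoids all the balls $B(\phi_{t+r}(x),r)$. For fixed $x$ their union is the open Euclidean ball with center $(x,v)$ and radius $v$.

Let $s_k=\sqrt{k\pi+\pi/2}$ with $k$ large. Then $v'(s_k)<0$ and $v'(\sqrt{k\pi+\pi/4})>1$. Between these two points there is $s$ with $v'(s)=1$, and $\frac12\leq u(s)<u(s_{k-1})$. Since $u(\sqrt{k\pi})<\frac12$, there is $\tilde s\in(s_{k-1},\sqrt{k\pi})$ with $v(\tilde s)=v(s)$. As $s_k-s_{k-1}\to0$, we have $0<s-\tilde s<2v(s)$ for large $k$. So the point
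$$
\phi_t(s,0,\dots,0)=(s-v(s),0,\dots,0,v(s))
$$
lies in the ball belonging to $x=(\tilde s,0,\dots,0)$, a contradiction.
\end{example}

\begin{example}[The time $t_0$ is optimal]\label{ex-time}
Let $t_0>0$, $N=e^{t_0}$ and $\alpha=1/(2N^2)$. Let $u$ solve
$$
u''=\tfrac14u^{-1-\alpha},\qquad u(0)=1,\qquad u'(0)=0.
$$
Then $u$ is even and convex, and $u'^2=N^2(1-u^{-\alpha})$. Thus $u'\to N$ as $s\to\infty$, and the metric is complete. The eigenvalues \eqref{onevar} lie in $[-N^2/2,1/4]$. So $\phi_0$ is complete, and by \eqref{lambda} all its principal curvatures are at least $(1-N^2)/(1+N^2)=-\tanh t_0$.

Let $0\leq t<t_0$. The first coordinate $y(s)$ in \eqref{envelope} is odd and the last one is even. Moreover
$$
y'(0)=1-\tfrac12e^{-2t}>0,\qquad\lim_{s\to\infty}\frac{y(s)}{s}=\frac{1-e^{-2t}N^2}{1+e^{-2t}N^2}<0.
$$
Hence $y(s)=0$ for some $s>0$, and $\phi_t$ takes the same value at $(\pm s,0,\dots,0)$.
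\end{example}

\begin{example}[Half of the curvatures do not suffice in (b)]\label{ex-half}
Let $q(x)=\frac12\sum\pm x_i^2$, with $\lfloor n/2\rfloor$ plus signs. On $\{|x|<\frac12\}$ let $\theta=\sqrt{1/4-|x|^2}-\chi$, where $\chi$ is smooth with compact support, $\theta(0)<0$, and $0$ is a regular value of $\theta$. The Hessian of $\theta$ is bounded from above, so we can fix $\delta>0$ with $\delta\nabla^2\theta\leq\frac12$. The closures of the two graphs
$$
x_{n+1}=\varepsilon(q\pm\delta\theta)
$$
form a smooth immersed sphere in $\R^{n+1}$. Near $|x|=\frac12$ it is the level set
$$
|x|^2+\delta^{-2}(x_{n+1}/\varepsilon-q)^2=\tfrac14,
$$
which is strictly convex along $|x|=\frac12$. Take the upward normal on the first graph and the downward normal on the second. Their Euclidean second fundamental forms are multiples of $\mp\nabla^2q-\delta\nabla^2\theta$ by factors in $(0,\varepsilon]$. So everywhere at least $\lfloor n/2\rfloor$ Euclidean principal curvatures are positive, and all are at least $-3\varepsilon/2$.

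For small $\varepsilon$ the sphere lies in a fixed compact part of the projective model of $\Hn$. There the two metrics are comparable, and the hyperbolic second fundamental form is a bounded positive multiple of the Euclidean one. For small $\varepsilon$ we thus get a horospherically convex sphere with at least $\lfloor n/2\rfloor$ positive principal curvatures. Its Gauss map is a local diffeomorphism of $\Sn$, hence injective. But the graphs cross transversally along $\{\theta=0\}$, so $\phi_t$ is not embedded for small $t>0$.
\end{example}

\section{Elliptic Problems}\label{elliptic}

We now remove the uniformity assumptions from the symmetry theorems of \cite[Section 4]{BEQ}.

\subsection{Corresponding Elliptic Problems}

\begin{definition}\label{def-elliptic}
A symmetric $C^1$ function $\mathcal W$ on a symmetric open set $\Gamma\subset\R^n$ is \emph{elliptic} if all $\partial_i\mathcal W>0$, and $\mathcal W(a)<\mathcal W(b)$ whenever $a,b\in\Gamma$ and $a_i<b_i$ for all $i$. A hypersurface is \emph{elliptic Weingarten} if $(\kappa_1,\dots,\kappa_n)$ takes values in a level set of an elliptic function. A conformal metric \emph{satisfies an elliptic equation} if the same is true of $(\lambda_1,\dots,\lambda_n)$.
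\end{definition}

On the relevant ranges $\kappa_i>-1$ and $\lambda_i<\frac12$, this includes the equations of \cite[Section 4.1]{BEQ}. Ellipticity is preserved by the changes of variable \eqref{lambda} and $\lambda\mapsto e^{-2t}\lambda$, so the two notions correspond. We note that
\begin{equation}\label{monotone}
a,b\in\Gamma,\quad a_i\leq b_i\ \text{ for all }i,\quad\mathcal W(a)=\mathcal W(b)\qquad\Longrightarrow\qquad a=b.
\end{equation}
Indeed, if $a\neq b$, then $\mathcal W(a)<\mathcal W(a+\varepsilon(b-a))<\mathcal W(b+\delta(1,\dots,1))$ for small $\varepsilon,\delta>0$, and we let $\delta\to0$.

\begin{lemma}\label{automatic}
A horospherically convex elliptic Weingarten hypersurface satisfies the curvature hypothesis of Theorem \ref{main}(a) for some $t_0$.
\end{lemma}

\begin{proof}
Fix $p_0\in M$. By Definition \ref{def-elliptic}, $\max_i\kappa_i(p)\geq\min_i\kappa_i(p_0)>-1$ for every $p\in M$.
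\end{proof}

So a complete hypersurface of this kind is eventually properly embedded if and only if its Gauss map is injective.

\subsection{General Symmetry}

We carry out Alexandrov reflection \cite{dCL,LR} in the form of the method of moving spheres (see \cite{LZ,LL}). The point that needs care is that $\rho$ is not known to tend to infinity at $\partial\Omega$.

\begin{theorem}\label{symmetry}
Suppose that $\phi$ is an immersed, complete, horospherically convex elliptic Weingarten hypersurface whose Gauss map is injective with image $\Omega\neq\Sn$. Let $B\subset\Omega$ be an open round ball, and let $J$ be the inversion in $\partial B$. Then $\hat g\geq J^*\hat g$ on $\Omega\setminus\overline B$.

Consequently, if $\partial_\infty\phi(M)$ is a proper subset of a round $(n-1)$-sphere $E$, then $\phi$ is symmetric about the hyperplane spanned by $E$.
\end{theorem}

\begin{proof}
By Lemma \ref{automatic}, Theorem \ref{main} and Lemma \ref{regular}, $\phi$ is proper, $\rho$ is bounded from below, and $\partial_\infty\phi(M)=\partial\Omega$. The first coordinate of $\phi$ is $\frac12e^\rho+\frac12e^{-\rho}(1+|\nabla\rho|^2)$. Hence
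\begin{equation}\label{compact}
\{x\in\Omega:\ \rho\leq C,\ |\nabla\rho|\leq C\}\quad\text{is compact for every }C.
\end{equation}

Take stereographic coordinates with $B=\{|x|<1\}$. For $0<r<1$ let $J_r(x)=r^2x/|x|^2$ and $D_r=\{|x|\geq r\}\cup\{\infty\}$. Write $J_r^*\hat g=e^{2\rho_r}g_{\Sn}$. The function $\rho_r$ is smooth near $D_r$, depends smoothly on $r$, and solves the same equation as $\rho$. Put $w_r=\rho-\rho_r$ on $D_r\cap\Omega$. It vanishes on $\partial D_r$. It suffices to prove that $w_r\geq0$ for all $r<1$.

\medskip\noindent\emph{Step 1: $w_r\geq0$ for small $r$.}
Write $\hat g=u^{-2}|dx|^2$. The claim is that $u(x)/|x|\leq u(J_rx)/|J_rx|$ for $x\in\Omega$ with $|x|\geq r$. For some $r_0\in(0,1)$ the function $u(x)/|x|$ is radially decreasing on $0<|x|\leq r_0$. This proves the claim for $r\leq|x|\leq r_0$. For $|x|\geq r_0$ the left side is at most $C|x|$, because $\rho$ is bounded from below. The right side is at least $r^{-2}|x|\min_{|x'|\leq r_0}u(x')$, which is larger when $r$ is small.

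\medskip\noindent\emph{Step 2: if $w=w_r$ is negative somewhere, it has a negative local minimum.}
By \eqref{compact}, the set
$$
K_L=\{x\in D_r\cap\Omega:\ w\leq0,\ |\nabla w|\leq L\}
$$
is compact. For large $L$ the minimum of $w$ on $K_L$ is negative, so it is attained at a point $x$ in the interior of $D_r$. Suppose that $|\nabla w(x)|=L$, and let $\nu=\nabla w(x)/L$. From \eqref{schouten}, $\lambda_i<\frac12$ and $\rho(x)\leq\max_{D_r}\rho_r$ we get
$$
\nabla^2w(\nu,\nu)\geq(\partial_\nu\rho)^2-\tfrac12|\nabla\rho|^2-C\geq(L-C)^2-\tfrac12(L+C)^2-C,
$$
with $C$ independent of $L$. This is positive for large $L$. Then moving from $x$ in the direction $-\nu$ decreases both $w$ and $|\nabla w|$, which contradicts the choice of $x$. So $|\nabla w(x)|<L$, and $x$ is an interior point of $K_L$.

\medskip\noindent\emph{Step 3: the spheres do not stop.}
Let $\bar r$ be the supremum of the $r<1$ such that $w_s\geq0$ for all $s\leq r$. Suppose that $\bar r<1$. Then $w=w_{\bar r}\geq0$. By \eqref{compact}, the set
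$$
Z=\{x\in D_{\bar r}\cap\Omega:\ w=0,\ \nabla w=0,\ \nabla^2w\geq0\}
$$
is compact. Step 2 gives $r_j\to\bar r$ and points at which $w_{r_j}$ has a negative local minimum. By \eqref{compact} these points subconverge in $\Omega$, and the limit lies in $Z$. So $Z$ is nonempty.

Let $A$ and $\bar A$ be the Schouten endomorphisms of $\hat g$ and $J_{\bar r}^*\hat g$. At $x\in Z$ we have $A\leq\bar A$ by \eqref{schouten}. By \eqref{monotone} their ordered eigenvalues agree, so $A=\bar A$ at $x$. An elliptic function of the eigenvalues is a $C^1$ function of the symmetric matrix \cite{Ba}, and its derivative is positive definite. Near $x$ we may therefore subtract the two equations and integrate along the segment from $A$ to $\bar A$. This gives
$$
a^{ij}\nabla_{ij}w+b^i\nabla_iw+cw=0,
$$
a uniformly elliptic equation with bounded coefficients. The strong maximum principle, or Hopf's lemma if $x\in\partial D_{\bar r}$, shows that $w=0$ in a neighborhood of $x$ in $D_{\bar r}$. Thus $Z$ is open and closed in $D_{\bar r}$. So $D_{\bar r}=Z\subset\Omega$ and $\Omega=\Sn$, a contradiction. This proves the inequality.

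\medskip
If $\partial\Omega$ is a proper subset of $E$, then $\Sn\setminus\partial\Omega$ is connected and so equals $\Omega$. The inequality then applies to both balls bounded by $E$. Hence $\hat g$ is invariant under the inversion in $E$, and $\phi$ is symmetric.
\end{proof}

\subsection{Bernstein and Liouville Theorems}

\begin{proof}[Proof of Theorem \ref{bernstein}]
In both cases $G$ is injective by Theorem \ref{injective}. By Lemma \ref{automatic} and Theorem \ref{main}, $\Omega$ is the complement of $\partial_\infty\phi(M)$.

If $\Omega=\R^n$, Theorem \ref{symmetry} shows that $\hat g=u^{-2}|dx|^2$ is invariant under reflection in every affine hyperplane. So $u$ is constant, and $\phi$ is a horosphere by \eqref{envelope}. If $\Omega=\R^n\setminus\{0\}$, then $\hat g$ is invariant under reflection in every hyperplane through the origin. These reflections generate $O(n)$.
\end{proof}

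\begin{corollary}
Suppose that $\hat g$ is a complete conformal metric on $\Omega$ that satisfies an elliptic equation, and that its Schouten tensor is bounded from above. If $\Omega=\R^n$, then $\hat g$ is a constant multiple of the Euclidean metric. If $\Omega=\R^n\setminus\{0\}$, then $\hat g$ is radially symmetric.
\end{corollary}

\begin{proof}
By \eqref{complete}, Theorem \ref{symmetry} applies to $\phi_t$ for large $t$. We conclude as above.
\end{proof}

The corresponding results in \cite{BEQ} assume a two-sided bound on the Schouten tensor. The Liouville theorems of Li and Li \cite{LL} and of Chu, Li and Li \cite{CLL} go in a different direction: they need no completeness, but they impose structural conditions on the equation.

We finish with a parabolic rotation hypersurface, of the kind studied in \cite{dCD}. It shows that the strict inequality $\kappa_i>-1$ is needed in Theorem \ref{bernstein}.

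\begin{example}\label{ex-nodoid}
Let $H>n$. For $\theta\in\R$ put
$$
h(\theta)=(H+n\cos\theta)^{1/n},\qquad y(\theta)=\int_0^\theta\frac{h(\vartheta)\cos\vartheta}{H+n\cos\vartheta}\,d\vartheta,
$$
and consider the immersion $(y(\theta),x_2,\dots,x_n,h(\theta))$ into the upper half-space. The profile curve has Euclidean speed $h/(H+n\cos\theta)$, unit normal $(\sin\theta,\cos\theta)$ and curvature $(H+n\cos\theta)/h$. A Euclidean principal curvature $k$ corresponds to the hyperbolic principal curvature $hk-\cos\theta$. Hence
$$
\kappa_1=H+(n-1)\cos\theta,\qquad\kappa_2=\dots=\kappa_n=-\cos\theta .
$$
So all $\kappa_i\geq-1$, and the mean curvature is the constant $H$. The height and the speed are bounded above and below by positive constants. The hypersurface is therefore complete, and $\infty$ is its only point at infinity. It is not a horosphere.
\end{example}

\end{document}
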